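# A Short Proof for Stockmeyer's Non-Reconstructable Tournaments of Order $2^n$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Stockmeyer constructed two non-isomorphic tournaments with the same point-deleted subtournaments for every order $p=2^n\geq 4$. Labeling the points by words, we give a short proof of his theorem, including its edge-weighted form.

## 1. Introduction

The reconstruction problem asks whether a graph is determined by its point-deleted subgraphs. For digraphs the answer is no, and it remains no for tournaments.

DEFINITION 1: Digraphs $G$ and $G^*$, possibly edge-weighted, are <u>hypomorphic</u> if there is a bijection $v\mapsto v^*$ between their point sets such that $G-v\cong G^*-v^*$ for every $v$. If in addition $G\not\cong G^*$, they are <u>non-reconstructable</u>.

Harary and Palmer [2] found non-reconstructable tournaments on three and four points. The first infinite families are due to Stockmeyer [5]; see also Kocay [3]. Stockmeyer went on to treat sums of two distinct powers of 2 in [6], and the orders $2^n\geq4$ in [7]. McKay [4] surveys the known examples.

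This note concerns [7], where nearly all the work lies in proving hypomorphism. That proof uses two four-part lemmas and two inductions, with twelve cases written out and others left to the reader. We replace it by a direct comparison of signs, with two cases and no induction. When the points are written as words, an arc depends only on the first position where its ends differ and on the position after it, so only these two positions need to be examined.

The matrices and mappings are Stockmeyer's, in new coordinates. The four-point identity of Lemma 1 and the use of scores in Theorem 2 also come from [7]. Our contribution is the description by words and the resulting proof of Theorem 1. No earlier result is assumed. The two remarks check that our objects are exactly those of [7], and are not used in the proofs.

## 2. The Matrices

Let $p=2^n\geq4$ and $m=n-2$. Our points are the $p$ words

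$$x=x_0x_1\cdots x_m,\qquad x_0\in\{1,2,3,4\},\quad x_1,\dots,x_m\in\{1,-1\}.$$

By convention $x_{m+1}=1$ for every word $x$; this is not a letter of the word. Two distinct words <u>split at</u> $s$ if $s$ is the first position in which they differ.

$$M_4=\begin{pmatrix}0&1&2&3\\-1&0&3&-2\\-2&-3&0&1\\-3&2&-1&0\end{pmatrix}\qquad M_4^*=\begin{pmatrix}0&-2&-3&-1\\2&0&1&-3\\3&-1&0&2\\1&3&-2&0\end{pmatrix}$$

Figure 1. Stockmeyer's matrices of order 4.

DEFINITION 2: The matrices $M_p$ and $M_p^*$ have zero diagonal. If $x$ and $y$ split at $s$, then

$$M_p[x,y]=w(x,y)\,x_{s+1}y_{s+1},\qquad M_p^*[x,y]=w^*(x,y)\,x_{s+1}y_{s+1},\tag{1}$$

where

$$\begin{array}{lll}
w(x,y)=M_4[x_0,y_0], & w^*(x,y)=M_4^*[x_0,y_0] & \text{if } s=0,\\[2pt]
w(x,y)=(s+3)x_s, & w^*(x,y)=-(s+3)x_s & \text{if } s\geq1.
\end{array}$$

Both matrices are skew-symmetric, with no zeros off the diagonal. We regard them as edge-weighted digraphs.

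REMARK 1: In [7] the matrices are defined by $4\times4$ blocks. With $d=j-i$, their blocks in position $i,j$ are

$$(-1)^dM_4+f(d)I\qquad\text{and}\qquad(-1)^dM_4^*-f(d)I,$$

where $f(0)=0$ and $f(2^tu)=\pm(t+4)$ for $u\equiv\pm1\pmod 4$. (Orienting arcs by the odd part of a difference goes back to [5].) Give the word $x$ the number $x_0+\sum_{r=1}^m2^r(1-x_r)$. The $x,y$ entry then lies in row $x_0$ and column $y_0$ of a block with

$$d=\sum_{r=1}^m2^{r-2}(x_r-y_r).$$

If $x$ and $y$ split at 0, the entry is off the diagonal of this block, and $(-1)^d=x_1y_1$. If they split at $s\geq1$, it is on the diagonal, and $d=2^{s-1}u$ with

$$u\equiv x_s+(x_{s+1}-y_{s+1})\equiv x_sx_{s+1}y_{s+1}\pmod4.$$

Either way we obtain (1).

## 3. The Mappings

Let $\tau_1,\tau_2,\tau_3,\tau_4$ be the permutations of $\{1,2,3,4\}$ whose lists of values are $1423$, $3241$, $4132$, and $2314$, respectively. Each $\tau_c$ fixes $c$. The next lemma says that $\tau_c$ becomes an isomorphism from $M_4$ to $M_4^*$ once the arcs at $c$ are reversed, an operation known as switching [1].

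LEMMA 1: For $a,b,c\in\{1,2,3,4\}$ with $a\neq b$,

$$M_4^*[\tau_c(a),\tau_c(b)]=\begin{cases}-M_4[a,b]&\text{if }c\in\{a,b\},\\ \phantom{-}M_4[a,b]&\text{otherwise.}\end{cases}$$

PROOF: By skew-symmetry we may take $a<b$. Figure 1 gives the following values.

| $a,b$ | 1,2 | 1,3 | 1,4 | 2,3 | 2,4 | 3,4 |
|---|---|---|---|---|---|---|
| $M_4[a,b]$ | 1 | 2 | 3 | 3 | −2 | 1 |
| $M_4^*[\tau_1(a),\tau_1(b)]$ | −1 | −2 | −3 | 3 | −2 | 1 |
| $M_4^*[\tau_2(a),\tau_2(b)]$ | −1 | 2 | 3 | −3 | 2 | 1 |
| $M_4^*[\tau_3(a),\tau_3(b)]$ | 1 | −2 | 3 | −3 | −2 | −1 |
| $M_4^*[\tau_4(a),\tau_4(b)]$ | 1 | 2 | −3 | 3 | 2 | −1 |

∎

DEFINITION 3: For words $x\neq k$, form $\sigma_{p,k}(x)$ by applying $\tau_{k_0}$ to the letter $x_0$ and negating every letter after the position at which $x$ and $k$ split. Put $\sigma_{p,k}(k)=k$.

For fixed $k$, each letter of $x$ undergoes a permutation determined by the letters before it. Hence if two words split at $s$, so do their images. In particular $\sigma_{p,k}$ is injective, and it permutes the words other than $k$.

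REMARK 2: In [7], $\sigma_{4,k}$ is $\tau_k$ with the point $k$ removed, and the mappings for $p\geq8$ are given by a recursion. Under the numbering of Remark 1, it reads as follows. If $x$ differs from $k$ only in the last letter, then $x$ is fixed. For any other $x\neq k$, delete the last letters of $x$ and $k$, apply the corresponding mapping of order $p/2$, and append $-x_m$. Definition 3 obeys both rules, so it gives the same mappings.

## 4. The Main Result

THEOREM 1: Let $p=2^n\geq4$. For every word $k$ and all words $x,y$ other than $k$,

$$M_p[x,y]=M_p^*[\sigma_{p,k}(x),\sigma_{p,k}(y)].$$

Thus the edge-weighted digraphs $M_p$ and $M_p^*$ are hypomorphic.

PROOF: Lemma 1 covers $p=4$, and both diagonals are zero, so let $p\geq8$ and $x\neq y$. Suppose $x$ and $y$ split at $s$. Their images $x'$ and $y'$ also split at $s$, and we compare the factors in (1).

Case A: $k$ differs from $x$, and hence from $y$, somewhere before position $s$. Then $s\geq1$, and all letters of $x$ and $y$ from position $s$ onward are negated. Therefore

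$$w^*(x',y')=-(s+3)(-x_s)=w(x,y)\qquad\text{and}\qquad x'_{s+1}y'_{s+1}=x_{s+1}y_{s+1},$$

both of the last products being 1 if $s=m$. So the two entries are equal.

Case B: $k$ agrees with $x$ and $y$ before position $s$. Then $s<m$, since three distinct words cannot differ in the last letter alone. Put $\varepsilon=-1$ if $k_s\in\{x_s,y_s\}$, and $\varepsilon=1$ otherwise. The letter $x_{s+1}$ is negated exactly when $x_s\neq k_s$, and $y_{s+1}$ exactly when $y_s\neq k_s$. As $x_s\neq y_s$, this gives

$$x'_{s+1}y'_{s+1}=\varepsilon\,x_{s+1}y_{s+1}.$$

We also have

$$w^*(x',y')=\varepsilon\,w(x,y).$$

For $s=0$ this is Lemma 1. For $s\geq1$ it holds because $x'_s=x_s$, while $\{x_s,y_s\}=\{1,-1\}$ forces $\varepsilon=-1$. Multiplying the two equations completes the proof. ∎

## 5. Forming Tournaments

Let $G_p$ be the tournament in which $x$ dominates $y$ when $M_p[x,y]>0$, and define $G_p^*$ from $M_p^*$ in the same way. The <u>score</u> of a point is the number of points it dominates.

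THEOREM 2: For every $p=2^n\geq4$, the tournaments $G_p$ and $G_p^*$ are non-reconstructable.

PROOF: Theorem 1 gives $G_p-k\cong G_p^*-k$ for every $k$. We show that $G_p\not\cong G_p^*$ by induction. The tournament $G_4$ has a point of score 3, and $G_4^*$ has none.

Let $p\geq8$ and fix $x$. For each $s<m$, negating $y_{s+1}$ pairs off the words $y$ that split from $x$ at $s$. By (1), in either tournament $x$ dominates exactly one word of each pair. This accounts for $p-2$ words. The one remaining word $y\neq x$ splits from $x$ at $m$, and

$$M_p[x,y]=(m+3)x_m=-M_p^*[x,y].$$

So the points of score $p/2$ are the words ending in $1$ in $G_p$, and the words ending in $-1$ in $G_p^*$.

If two words have the same last letter, deleting it does not change their entries in (1), since it can enter only through $x_my_m=1$. The points of score $p/2$ therefore induce a copy of $G_{p/2}$ in $G_p$ and a copy of $G_{p/2}^*$ in $G_p^*$. Isomorphisms preserve scores, so $G_{p/2}\not\cong G_{p/2}^*$ implies $G_p\not\cong G_p^*$. ∎

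An isomorphism from $M_p$ to $M_p^*$ would also be one from $G_p$ to $G_p^*$. Hence the edge-weighted digraphs are non-reconstructable as well.
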